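\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\C}{{\mathfrak{C}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\one}{{\mathbf{1}}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}

\begin{document}

\title[Isomorphisms of generalized Neretin groups]{The Isomorphism Problem for generalized Neretin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for the groups $N_{n,r}(D)$ of almost automorphisms of $r$ rooted $n$-ary trees with an arbitrary local action $D\leq \Sym(n)$. For trivial $D$ the answer is the Higman-Pardo classification of the Higman-Thompson groups. For transitive $D$, we have $N_{n,r}(D)\cong N_{m,s}(E)$ if and only if $D=A\wr B$ and $E=B\wr A$ for some permutation groups $A,B$ with $r\equiv s\deg A \pmod{n-1}$.
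\end{abstract}

\maketitle

\section*{Introduction}

The Higman-Thompson groups \cite{Higman} and Neretin's groups of spheromorphisms \cite{Neretin} are the two extremes of a single family. Given $n\geq 2$, $r\geq 1$ and $D\leq \Sym(n)$, one considers the almost automorphisms of a forest of $r$ rooted $n$-ary trees which permute the children of almost every vertex by an element of $D$. They form a locally compact group, introduced by Caprace and De Medts \cite{CDM} under the name $\mathrm{AAut}_D(\mathcal T_{n,r})$. We denote it by $N_{n,r}(D)$, and its commutator subgroup by $N^+_{n,r}(D)$. For trivial $D$ these are Higman's groups $G_{n,r}$ and $G^+_{n,r}$. For $D=\Sym(n)$ we get Neretin's groups, whose simplicity was proved by Kapoudjian \cite{Kap}. All the groups in the family are compactly presented \cite{LB}.

At the discrete extreme the isomorphism problem is settled. Higman \cite{Higman} showed that the isomorphism type of $G^+_{n,r}$ determines $n$ and $\gcd(n-1,r)$. Pardo \cite{Pardo} proved that these invariants are complete, using isomorphisms of Leavitt algebras from \cite{AAP}; see \cite{Gorazd} for a recent constructive proof. This classification was extended to the Brin-Higman-Thompson groups \cite{DMP} and to the full groups of shifts of finite type \cite{MM,Matui}, and there are results for other countable relatives in \cite{BDJ,Stein}. On the non-discrete side, the closest work known to us is the study of germs of automorphisms of iterated wreath products in \cite{CDM}, and the rigidity theorems for branch groups in \cite{LN}. An isomorphism need not respect the trees when $D$ is imprimitive or intransitive, as the discrete case already shows.

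In this paper we classify the whole family, with no hypothesis on $D$. The answer is stated in terms of finite permutation groups, taken up to permutation isomorphism. Write $A[B]$ for the wreath product $B\wr A$ in its imprimitive action, and $\one$ for the group on one point. A simple $D$-expansion of $A$ replaces every point of one orbit $O$ by a copy of the set on which $D$ acts, and $A$ by $D^O\rtimes A$. Let $\sim_D$ be the equivalence relation generated by these expansions. We prove the following (Theorem \ref{Th:Main}).
\begin{quotation}
We have $N^+_{n,r}(D)\cong N^+_{m,s}(E)$ if and only if $m=n$ and there are permutation groups $A,B$ of degree less than $2n$ such that
$$E[A]\sim_D A,\quad D[B]\sim_E B,\quad B[A]\sim_D\one,\quad A[B]\sim_E\one$$
and $r\equiv s\deg A\pmod{n-1}$.
\end{quotation}
The same criterion holds for the groups $N_{n,r}(D)$, as abstract or as topological groups, and it can be checked by an algorithm. For trivial $D$ and $E$ it says that $r\equiv us$ for a unit $u$ modulo $n-1$, which is the theorem of Higman and Pardo. We solve the criterion in closed form for all transitive $D$, and in that case we also classify the groups up to local isomorphism. For intransitive $D$ there are isomorphisms of new kinds (Corollary \ref{C:units} and Remark \ref{R:example}).

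The paper is organized as follows. Section 1 defines the groups and shows that their isomorphisms are spatial and continuous. Section 2 studies the relation $\sim_D$ by means of a unique factorization theorem for finite permutation groups. Section 3 develops the moves with which isomorphisms are built. Section 4 contains the main result and its consequences.

\section{Basics on generalized Neretin groups}

Fix a set $X$ with $n\geq 2$ elements and a subgroup $D\leq\Sym(X)$. Let $\C=X^{\N}$, and let $W_D$ be the group of all maps
$$\xi_1\xi_2\xi_3\cdots\mapsto \pi_{\emptyset}(\xi_1)\,\pi_{\xi_1}(\xi_2)\,\pi_{\xi_1\xi_2}(\xi_3)\cdots ,$$
where $\pi_u\in D$ for every finite word $u$. It is a compact subgroup of $\mathrm{Homeo}(\C)$.

For a set $Y$ of roots, let $Y\C$ be the disjoint union of copies of $\C$ indexed by $Y$. We write $\C_r$ if $|Y|=r$, and $\C_\infty$ if $Y=\N$. A \emph{cylinder} is a set $u\C$ with $u\in YX^*$. A \emph{similarity} is a map $u\xi\mapsto v\,w(\xi)$ between cylinders, with $w\in W_D$. A \emph{local map} is a homeomorphism between open sets which agrees with a similarity near each point.

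\begin{defi}
$N_{n,r}(D)$ is the group of local maps of $\C_r$ onto itself, with the group topology in which $W_D^r$ is a compact open subgroup.
\end{defi}

Notice that $N_{n,r}(D)=G_{n,r}W_D^r$, so that $W_D^r$ has countable index.

For a compact open set $U$, the number of members of a partition of $U$ into cylinders is well defined modulo $n-1$. We denote it by $\mu(U)$. Two nonempty compact open sets are related by a local map if and only if they have the same value of $\mu$. Every compact open set can be moved by a local map into any nonempty open set.

When a group $G$ acts on a set containing $U$, we write $G_U$ for the subgroup of elements which are the identity outside $U$. A group of homeomorphisms of a Cantor set is \emph{locally dense} if, for every open $U$ and every $\xi\in U$, the orbit $G_U\xi$ is somewhere dense. We quote the following result.

\begin{theor}\label{Th:Rubin} {\rm (\cite{Rubin}, see also \cite{BEM})}
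Every isomorphism between locally dense groups of homeomorphisms of Cantor sets is conjugation by a homeomorphism.
\end{theor}

From now on $E$ is a second permutation group, of degree $m\geq2$, and $\C'_s$ is the space of $N_{m,s}(E)$.

\begin{lem}\label{L:spatial}
Every isomorphism $N_{n,r}(D)\to N_{m,s}(E)$ or $N^+_{n,r}(D)\to N^+_{m,s}(E)$ is conjugation by a homeomorphism $\Phi:\C_r\to\C'_s$ which carries the local maps of $D$ onto those of $E$.

Any such $\Phi$ induces an isomorphism of topological groups $N_{n,r}(D)\to N_{m,s}(E)$. Moreover, it conjugates $(W_D^r)_U$ onto $(W_E^s)_{\Phi U}$ for every clopen set $U$ of small enough diameter.
\end{lem}
\begin{proof}
If three disjoint compact open sets are identified by local maps, then their cyclic permutation is a commutator, as in $\Sym(3)$. These elements show that all the groups in the statement are locally dense, so Theorem \ref{Th:Rubin} provides $\Phi$.

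Let $g$ be a local map. Around a given point of its domain choose a cylinder $U$ with $U\cup gU\neq\C_r$, and choose disjoint copies $U_1,U_2$ of $U$ outside $U\cup gU$. The cycle $(U,U_1,U_2)$ followed by the cycle $(U_1,gU,U_2)$ agrees with $g$ on $U$. So the local maps are the homeomorphisms between open sets which agree locally with elements of the commutator subgroup, and $\Phi$ preserves them.

The compact group $W_D^r$ is covered by countably many cosets of its closed subgroup $W_D^r\cap\Phi^{-1}W_E^s\Phi$. By Baire's theorem this subgroup is open in $W_D^r$, and by symmetry it is open in $\Phi^{-1}W_E^s\Phi$. This gives both remaining assertions, since a homeomorphism whose support has small diameter is close to the identity.
\end{proof}

\section{Expansions of permutation groups}

A permutation group will be a subgroup of $\Sym(Y)$, with $Y$ finite and nonempty, considered up to permutation isomorphism. Let $A$ have orbits $O_1,\dots,O_k$, and let $B_i$ act on $Z_i$. The \emph{substitution} $A(B_1,\dots,B_k)$ is the group $\big(\prod_i B_i^{O_i}\big)\rtimes A$ acting on $\bigsqcup_i O_i\times Z_i$. Substitution is associative. When all the $B_i$ equal $B$ we get $A[B]$. When $A$ is trivial we get the \emph{sum} $B_1+\dots+B_k$, that is, the direct product acting on the disjoint union. In formulas we write $x$ for the group $\one$. A simple $D$-expansion of $A$ is then $A(x,\dots,x,D,x,\dots,x)$.

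\begin{defi}
A permutation group is \emph{connected} if it is not a sum of two permutation groups. An \emph{atom} is a connected group of degree greater than $1$.

A \emph{module} of $A$ is a nonempty block $U$ such that every element of $A$ preserving $U$ agrees on $U$ with an element of $A_U$. It is \emph{connected} if $A_U$, acting on $U$, is connected. An atom $P$ is \emph{prime} if its only proper connected modules are points and no two of its orbits are isomorphic as $P$-sets.
\end{defi}

Notice that an atom has no fixed points. The next two results are modelled on the modular decomposition of graphs \cite{Gallai}. For transitive groups, wreath decompositions were studied by Kov\'acs \cite{Kovacs}.

\begin{lem}\label{L:nested}
A connected module $U$ and a module $V$ are nested or disjoint.
\end{lem}
\begin{proof}
Suppose not. An element $g\in A_U$ fixes the points of $V\setminus U$, so it preserves $V$, and hence $U\cap V$. As $V$ is a module, the restriction of $g$ to $U\cap V$, extended by the identity, lies in $A$. So $A_U$ is the sum of its restrictions to $U\cap V$ and $U\setminus V$, a contradiction.
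\end{proof}

\begin{prop}\label{P:factor}
Every permutation group is uniquely a sum of atoms and copies of $x$. The atoms are exactly the groups $P(B_1,\dots,B_k)$ with $P$ prime. Two of these are isomorphic only if some isomorphism of their primes matches their arguments $B_i$.
\end{prop}
\begin{proof}
The invariant modules and the empty set form a Boolean algebra, which gives the first assertion.

Consider a group $A=\bar A(C_1,\dots,C_l)$ with all $C_i$ connected, and call the copies of the sets of the $C_i$ its \emph{parts}. They are connected modules. By Lemma \ref{L:nested}, a module which is not contained in a part is a union of parts. A union of parts $U$ is a module if and only if its image is a module of $\bar A$. It is then connected if and only if its image is, since a decomposition of $A_U$ as a sum cannot cut a part.

Call an atom \emph{weakly prime} if its only proper connected modules are points. We have shown that $\bar A$ is weakly prime if and only if $A$ is an atom whose parts are its maximal proper connected modules. Conversely, the maximal proper connected modules of any atom form an invariant partition, by Lemma \ref{L:nested}. Identifying the modules in each orbit by elements of the group, we write the atom as $\bar A(C_1,\dots,C_l)$. So every atom has a unique expression of this form with $\bar A$ weakly prime.

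Now let $\bar A$ be any permutation group, and let $P$ be obtained by keeping one orbit of each isomorphism type. Then $\bar A=P(k_1x,\dots,k_tx)$, and there is an equivariant folding map from the set of $\bar A$ onto that of $P$. A set is a module of $P$ if and only if its preimage is a module of $\bar A$. The support of a subgroup of $\bar A$ is a union of fibres. This applies to a connected module with more than one point, and to each summand of a group $\bar A_U$ without fixed points in $U$. Hence the connected modules of $\bar A$ and of $P$ with more than one point correspond, and $\bar A$ is weakly prime if and only if $P$ is prime. Adding up the $C_i$ attached to isomorphic orbits, we obtain the expression $P(B_1,\dots,B_t)$ and its uniqueness.
\end{proof}

Thus every permutation group is, in a unique way, a term built from $x$ by sums and primes. Its orbits are the occurrences of $x$, and a simple $D$-expansion replaces one occurrence by $D$. We call a group \emph{$D$-reduced} if neither its term nor any argument inside it contains $D$ as a subsum.

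\begin{lem}\label{L:normal}
Every class of $\sim_D$ contains exactly one $D$-reduced group. It can be computed from any member of the class, and every member is obtained from it by successive simple expansions.
\end{lem}
\begin{proof}
Define $\nu(A)$ recursively. First apply $\nu$ to the arguments of the atoms which are summands of $A$. Then, while the resulting sum contains $D$, replace one copy of $D$ by $x$. Each replacement lowers the degree. So $\nu(A)$ is $D$-reduced, $A$ is an iterated expansion of it, and $\nu$ fixes $D$-reduced groups. The arguments inside $D$ have degree less than $n$, so they are $D$-reduced. Hence replacing a summand $x$ by $D$ does not change $\nu$. By induction on the depth of the occurrence of $x$, no simple expansion changes $\nu$.
\end{proof}

Let $\T_D$ be the set of classes of $\sim_D$. Sums and substitutions are well defined on $\T_D$, and so is the degree modulo $n-1$. Let $\cA_D$ be the set of atoms with $D$-reduced arguments. Let $\cF_D\subseteq\cA_D$ be the finite set of atoms which occur, at any depth, in the term of $D$. Write
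$$D=jx+\sigma ,$$
where $j$ is the number of fixed points of $D$ and $\sigma$ is a possibly empty sum of atoms.

\begin{rema}\label{R:presentation}
By Lemma \ref{L:normal} and its proof, $\T_D$ is the commutative semigroup generated by $x$ and $\cA_D$ with the single relation $x=jx+\sigma$. Two formal sums of generators which are equal in $\T_D$ differ by an integer multiple of $D-x$. The converse holds if $j\geq1$ and both sums involve $x$. In particular, distinct members of $\cA_D$ are distinct in $\T_D$. So an element $P(B_1,\dots,B_k)$ of $\T_D$ determines the prime $P$ and the classes of its arguments, as in Proposition \ref{P:factor}.
\end{rema}

When working in $\T_E$ we write $y$ instead of $x$, and $E=j'y+\sigma'$.

\begin{defi}
A pair $(A,B)$ of permutation groups \emph{links} $D$ and $E$ if
$$E[A]\sim_D A,\qquad D[B]\sim_E B,\qquad B[A]\sim_D\one,\qquad A[B]\sim_E\one .$$
\end{defi}

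\begin{prop}\label{P:link}
Suppose that $(A,B)$ links $D$ and $E$. Then:
\begin{enumerate}
\item $m=n$, and $\deg A$ is a unit modulo $n-1$.
\item $C\mapsto C[A]$ induces a bijection $\phi:\T_E\to\T_D$ which commutes with sums and substitutions. It maps $\cA_E$ onto $\cA_D$ and $\cF_E$ onto $\cF_D$.
\item The $D$-reduced form of $A$ and the $E$-reduced form of $B$ also link $D$ and $E$, and they have degree less than $2n$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Modulo $n-1$ we have $\deg A\deg B\equiv1$ and $m\deg A\equiv\deg A$. So $n-1$ divides $m-1$, and symmetrically.

(2) The first two conditions say that $C\mapsto C[A]$ and $C\mapsto C[B]$ are well defined on classes, and the other two say that these maps are mutually inverse. They commute with substitutions, so they match $\cA_E$ with $\cA_D$ by Remark \ref{R:presentation}.

Call a subset of $\cA_D$ \emph{closed} if, together with $f$, it contains every atom which in $\T_D$ is an argument of $f$ or a summand of one. The set $\cF_D$ is closed. A nonempty closed set contains an atom with an argument involving $x$. So it contains the summands of $\sigma$, and then all of $\cF_D$. If $\cF_D=\emptyset$, then $\{\Sym(2)\}$ and $\{\Sym(3)\}$ are disjoint closed sets. In every case $\cF_D$ is the intersection of the nonempty closed sets, so $\phi(\cF_E)=\cF_D$.

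(3) The first assertion follows from (2), so let $A$ be $D$-reduced. If $\cF_E=\emptyset$, then $D$ and $E$ are trivial and $nA\sim_DA$. So $A$ is trivial, of degree less than $n$.

Otherwise an atom of least degree in $\cF_E$ has an argument $ky$. By (2),
\begin{equation}\label{E:argument}
kA\sim_D C\quad\text{for some argument $C$ of an atom in $\cF_D$.}
\end{equation}
As $C$ is $D$-reduced, $kA=C+\lambda(D-x)$ for an integer $\lambda\geq0$, and $C$ involves $x$ if $\lambda>0$. If $\lambda\geq k$, then $A$ contains $\sigma$ and more than $j-1$ copies of $x$, so it is not $D$-reduced. Hence $\lambda<k$, and $\deg A<\deg C+n-1<2n$. The argument for $B$ is the same.
\end{proof}

\section{Systems of permutation groups}

To construct isomorphisms we pass through trees with several colours of vertices. The moves below extend to permutation groups the moves used for flow equivalence of shifts of finite type \cite{Franks}.

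\begin{defi}
A \emph{system} consists of a finite set of colours and, for each colour $i$, a permutation group $t_i$ whose orbits are coloured. We regard $t_i$ as a term in the colours, and write the system as a list of equations $i=t_i$. A \emph{solution} assigns to each colour a value in $\T_D$ so that the equations hold.

If a colour $w$ does not occur in $t_w$, we may \emph{eliminate} it, by deleting its equation and substituting $t_w$ for $w$ in the others. Solutions correspond bijectively under elimination. Two systems with solutions are \emph{equivalent} if they are joined by a chain of eliminations and their inverses.
\end{defi}

A system defines rooted trees $T_i$. The root of $T_i$ has colour $i$, and the children of a vertex of colour $k$ are the points of $t_k$. Let $W_i$ be the group of automorphisms of $T_i$ whose local permutation at each vertex of colour $k$ lies in $t_k$. Similarities between cylinders of the same colour, and local maps, are defined as in Section 1.

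A \emph{realization} of a system with a solution is a homeomorphism from $\bigsqcup_i\partial T_i$ onto a compact open subset of $\C_\infty$ with two properties. It carries the local maps of the system onto the local maps of $D$ between open subsets of the image. And for each $i$, the value of $\mu$ on the image of $\partial T_i$ is the degree of the value of $i$. For instance, the system $x=D$ with value $x$ has a realization.

\begin{lem}\label{L:realize}
If one of two equivalent systems has a realization, so has the other.
\end{lem}
\begin{proof}
Consider the elimination of $w$. For $i\neq w$, the new tree is obtained from $T_i$ by removing the vertices of colour $w$ and joining their children to their parents. This changes neither $\partial T_i$ nor $W_i$. Every cylinder of colour $w$, including $\partial T_w$, is a finite union of cylinders of other colours, which $W_w$ permutes by similarities. So the local maps are determined by the similarities of the other colours. Hence a realization of the larger system restricts to one of the smaller. Conversely, a realization of the smaller one extends, by placing further disjoint copies of the images of the $\partial T_i$ in $\C_\infty$.
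\end{proof}

\begin{lem}\label{L:moves}
The following operations lead to equivalent systems.
\begin{enumerate}
\item Identifying two colours $k,k'$ with $t_k=t_{k'}$.
\item Replacing one occurrence of $k$ in $t_i$ by $t_k$, where $i\neq k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Introduce $w=t_k$, so that the two equations become $k=w$ and $k'=w$. Then eliminate $k$ and $k'$.

(2) By (1), we may introduce $k'=t_k$ and give the colour $k'$ to the chosen occurrence. Then eliminate $k'$.
\end{proof}

Call a system \emph{linear} if each $t_i$ is a sum of colours. Its solutions make sense in any abelian group. The next lemma is the arithmetic core of Pardo's theorem. In the language of flow equivalence it is a special case of a theorem of Huang \cite{Huang}. We include a short proof.

\begin{lem}\label{L:units}
Let $j\geq2$, and let $u$ be a unit of $\Z/(j-1)$. The linear system $x=jx$ with value $1\in\Z/(j-1)$ is equivalent, through linear systems, to the same system with value $u$.
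\end{lem}
\begin{proof}
We may assume $j\geq4$. Describe a linear system by the matrix $L=M-I$, where $M_{ik}$ is the multiplicity of $k$ in $t_i$. Solutions are columns $c$ with $Lc=0$. Call $L$ \emph{positive} if its entries are nonnegative, and nonzero off the diagonal. Two moves are available for positive $L$ and $i\neq k$. We can add row $k$ to row $i$, by Lemma \ref{L:moves}(2). We can also add column $i$ to column $k$, replacing $c_i$ by $c_i-c_k$. For this, write $t_i=k+t$, introduce $w=t$ so that $i=k+w$, and eliminate $i$.

Let $\Delta$ be an integer $2\times2$ matrix, and let $c$ be a column over $\Z/(j-1)$ with $\Delta c=0$. For an integer column $p$ and row $q$, consider
$$L(\Delta;p,q)=\begin{pmatrix}1&q\\ p&\Delta+pq\end{pmatrix}\quad\text{with solution}\quad\begin{pmatrix}-qc\\ c\end{pmatrix}.$$
It is positive for large $p$ and $q$. Adding the first row or column to another one increases an entry of $p$ or $q$ by $1$. So all the positive choices are equivalent, and we denote their class by $[\Delta,c]$.

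Let $T$ be $I+e_{12}$ or $I+e_{21}$. A single move takes $L(\Delta;p,q)$ to $L(T\Delta;Tp,q)$. Another takes it to $L(\Delta T;p,qT)$, replacing $c$ by $T^{-1}c$. Therefore
$$[\Delta,c]=[U\Delta V,V^{-1}c]\quad\text{for all }U,V\in SL_2(\Z).$$

By Lemma \ref{L:moves}(1), $x=jx$ is equivalent to the system with three colours in which every row of $M$ is $(2,1,j-3)$. For the value $1$, its class is $[\Delta,c]$ with
$$\Delta=-\begin{pmatrix}2&j-3\\ 1&j-2\end{pmatrix},\qquad c=\begin{pmatrix}1\\ 1\end{pmatrix}.$$
For the value $u$ it is $[\Delta,uc]$. Choose $V\in SL_2(\Z)$ with $V^{-1}c=uc$ modulo $j-1$. Since $\det\Delta=j-1$, the rows of $\Delta$ form a basis of the lattice of integer rows which annihilate $c$. This lattice is preserved by $V$, so $U\Delta V=\Delta$ for some $U\in SL_2(\Z)$.
\end{proof}

\begin{prop}\label{P:equivalent}
If $(A,B)$ links $D$ and $E$, then the system $x=D$ with value $x$ is equivalent to the system $y=E$ with value $A$.
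\end{prop}
\begin{proof}
Identify $\T_E$ with $\T_D$ by Proposition \ref{P:link}, and put $\cF=\cF_D=\cF_E$. Let $\Sigma_D$ be the system with colours $x$ and $f\in\cF$, and equations
$$x=jx+\sigma,\qquad f=P_f(C_{f,1},C_{f,2},\dots)\quad(f\in\cF).$$
Here $\sigma$ and the arguments $C_{f,i}$ of $f$ are read as sums of colours, and each colour has itself as value. Eliminating the members of $\cF$ in order of increasing degree, we recover $x=D$. Define $\Sigma_E$ likewise, giving $y$ the value $A$. We must show that $\Sigma_D$ and $\Sigma_E$ are equivalent.

The semigroup $\T_D$ is generated by atoms if and only if $j=0$. The quotient of its group completion by the atoms is $\Z/(j-1)$. Hence $j'=j$.

If $j=0$, eliminate $x$ from $\Sigma_D$ and $y$ from $\Sigma_E$. The two resulting systems coincide, because $\T_D$ is then the free commutative semigroup on $\cA_D$.

Let $j\geq1$. We regard the atoms as constants, and we claim that it suffices to join $x=jx+\sigma$ to $y=jy+\sigma'$, with value $A$, through linear systems with constants. Indeed, such a chain can be carried out in $\Sigma_D$: when a colour is introduced we leave the equations of $\cF$ unchanged, and when it is eliminated we substitute in them. At the end, the arguments of these equations are sums of $y$ and members of $\cF$, with the same values as those of $\Sigma_E$. By Remark \ref{R:presentation}, applied to $E$, and Lemma \ref{L:moves}(2), we can then pass to $\Sigma_E$.

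Since $E[A]\sim_DA$, we have an equality of formal sums
\begin{equation}\label{E:support}
(j-1)A+\sigma'=\lambda\big((j-1)x+\sigma\big),\qquad\lambda\in\Z .
\end{equation}
By this and symmetry, $\sigma$ and $\sigma'$ have the same set $R$ of summands.

Suppose $j=1$. Then \eqref{E:support} and symmetry give $\sigma'=\sigma$. From $B[A]\sim_Dx$ we get $A=x+b$, where $b$ is a possibly empty sum of members of $R$. For $f\in R$, consider the system
$$x=z+(\sigma-f),\qquad z=x+f .$$
Eliminating $z$ gives $x=x+\sigma$, and eliminating $x$ gives $z=z+\sigma$. So we can add $f$ to the value without changing the equation, and by repetition we reach $A$.

Suppose $j\geq2$. The image $u$ of $A$ in $\Z/(j-1)$ is a generator. The chain given by Lemma \ref{L:units} can be carried out in the presence of constants, by introducing each new colour without constants. It leads to an equation $z=jz+\sigma''$ whose value $Z$ has image $u$. Our moves are Tietze transformations of the presentation in Remark \ref{R:presentation}. So the argument of \eqref{E:support} applies again, and the set of summands of $\sigma''$ is $R$.

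In the group completion, $A-Z=b$ is an integer combination of atoms, and $(j-1)b=\sigma''-\sigma'$. The atoms are independent there, so $b=b^+-b^-$ with $b^{\pm}$ sums of members of $R$. For $f\in R$, the system
$$z=w+f,\qquad w=jz+(\sigma''-f)$$
joins $z=jz+\sigma''$ to $w=jw+\sigma''+(j-1)f$, and subtracts $f$ from the value. In this way subtract $b^-$ from $Z$ and, starting from $y=jy+\sigma'$, subtract $b^+$ from $A$. We reach the same equation, with values which agree in the group completion. Both values involve $x$, because a sum of atoms is equal in $\T_D$ to no other formal sum, and so cannot solve this equation. By Remark \ref{R:presentation} they agree in $\T_D$, and we are done.
\end{proof}

\section{The main result}

It remains to extract a linking pair from an isomorphism. For this we interpret finite permutation groups as compact groups of local maps.

\begin{defi}
A \emph{framed set} in $\C_r$ is a pair $\cU=(U,G)$, where $U$ is a nonempty clopen set and $G$ is a group of local maps of $U$ onto itself. An isomorphism of framed sets is a local map between the sets which conjugates one group onto the other. For a permutation group $A$, let $A[\cU]$ consist of $\deg A$ disjoint copies of $U$, placed in $\C_r$ by local maps, together with the group $G\wr A$. It is well defined up to isomorphism.
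\end{defi}

Let $\cW_D$ be a cylinder with its copy of $W_D$. Then $D[\cW_D]\cong\cW_D$, and $A[B[\cU]]\cong(A[B])[\cU]$ for all $A$, $B$ and $\cU$.

\begin{lem}\label{L:framed}
\begin{enumerate}
\item For every nonempty clopen set $U\subseteq\C_r$ there is a permutation group $A$ with $(U,(W_D^r)_U)\cong A[\cW_D]$.
\item If $A[\cW_D]\cong A'[\cW_D]$, then $A\sim_DA'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $U$ as a union of cylinders of one level. We have $W_D^r=W_D\wr H$, where $H$ is the group induced on the cylinders of this level. Let $A$ be the subgroup of $H$ fixing each cylinder outside $U$, acting on the cylinders in $U$.

(2) Let $A$ and $A'$ act on $Y$ and $Y'$. We are given a local map $g:Y\C\to Y'\C$ which conjugates $W_D\wr A$ onto $W_D\wr A'$. Call a cylinder \emph{good} if the restriction of $g$ to it is a similarity. Both groups act by similarities on all cylinders, so the set of good cylinders is invariant under $W_D\wr A$. Hence the maximal good cylinders form a finite invariant partition. Its image under $g$ is an invariant partition into cylinders, and the permutation groups induced on the two partitions are isomorphic.

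An invariant partition into cylinders is obtained from the partition by roots by repeatedly subdividing one orbit. Each step is a simple $D$-expansion of the induced group. So $A$ and $A'$ have a common iterated expansion.
\end{proof}

\begin{theor}\label{Th:Main}
Let $n,m\geq2$ and $r,s\geq1$, and let $D\leq\Sym(n)$ and $E\leq\Sym(m)$. The following are equivalent.
\begin{enumerate}
\item $N^+_{n,r}(D)\cong N^+_{m,s}(E)$ as abstract groups.
\item $N_{n,r}(D)\cong N_{m,s}(E)$ as abstract groups.
\item $N_{n,r}(D)\cong N_{m,s}(E)$ as topological groups.
\item Some pair $(A,B)$ links $D$ and $E$, with $r\equiv s\deg A\pmod{n-1}$.
\item $m=n$, and {\rm(4)} holds with $A$ and $B$ of degree less than $2n$.
\end{enumerate}
There is an algorithm which decides these conditions.
\end{theor}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1). Conditions (4) and (5) are equivalent by Proposition \ref{P:link}. Condition (5) is decidable by Lemma \ref{L:normal}, as only finitely many pairs have to be tested.

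Assume (1), and let $\Phi$ be given by Lemma \ref{L:spatial}. It transports framed sets and commutes with the operations $\cU\mapsto A[\cU]$. Apply the last assertion of Lemma \ref{L:spatial}, and Lemma \ref{L:framed}(1), to a small cylinder on each side. We obtain $A$ and $B$ with
$$\Phi^{-1}\cW_E\cong A[\cW_D],\qquad \Phi\cW_D\cong B[\cW_E].$$
From $E[\cW_E]\cong\cW_E$ we get $(E[A])[\cW_D]\cong A[\cW_D]$. Also $\cW_D\cong(B[A])[\cW_D]$. By Lemma \ref{L:framed}(2) and symmetry, $(A,B)$ links $D$ and $E$. The preimage under $\Phi$ of each of the $s$ root cylinders has $\mu=\deg A$, so $r\equiv s\deg A$. This proves (4).

Assume (4). By Proposition \ref{P:equivalent} and Lemma \ref{L:realize}, the system $y=E$ with value $A$ has a realization. Taking $s$ disjoint copies, we identify $\C'_s$, together with its local maps, with a compact open set $U\subseteq\C_\infty$ such that $\mu(U)=s\deg A=\mu(\C_r)$. A local map carries $U$ onto $\C_r$. Now Lemma \ref{L:spatial} gives (3).
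\end{proof}

We now solve condition (4) in the main cases. The term of a transitive group has a single occurrence of $x$. So, by Proposition \ref{P:factor}, the transitive permutation groups form a free monoid under $A[B]$, generated by the transitive primes. In particular, a transitive $D$ is a wreath power of a unique group $D_0$ which is not a proper wreath power. We write $n_0=\deg D_0$, and define $E_0$ and $m_0$ likewise.

\begin{corol}\label{C:transitive}
Let $D$ be transitive and $E$ arbitrary. Then $N_{n,r}(D)\cong N_{m,s}(E)$ if and only if $D=B[A]$ and $E=A[B]$ for some $A,B$, possibly of degree $1$, with $r\equiv s\deg A\pmod{n-1}$. In particular, $N_{n,r}(D)\cong N_{n,s}(D)$ if and only if $r\equiv n_0^i\,s\pmod{n-1}$ for some $i\geq0$.
\end{corol}
\begin{proof}
Such a pair links $D$ and $E$, because $E[A]=A[D]\sim_DA$ and $B[A]=D\sim_D\one$, and symmetrically.

Conversely, let $A$ be the first member of a linking pair. The semigroup $\T_D$ is free commutative on $\cA_D$, and each argument inside $D$ is equal in $\T_D$ to a single atom. So \eqref{E:argument} shows that we may take $A$ to be such an argument, and then $D=B[A]$ for some $B$. Now $\phi(A[B])=A=\phi(y)$, so $A[B]\sim_Ey$. By Lemma \ref{L:normal}, $A[B]$ is an iterated $E$-expansion of $y$. Its degree is $n=m$, so it equals $E$. For the last assertion, commuting elements of a free monoid are powers of a common element.
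\end{proof}

The next corollary interpolates between the theorem of Higman and Pardo, where $e=n-1$, and the case of a primitive group $D$, where $e=1$.

\begin{corol}\label{C:units}
Suppose that distinct atoms in $\cF_D$ have non-isomorphic primes. Let $e$ be the greatest common divisor of the coefficients of $D-x$ and of the multiplicities of $x$ in the arguments of these atoms. Then $N_{n,r}(D)\cong N_{n,s}(D)$ if and only if $r\equiv us\pmod{n-1}$ for a unit $u$ modulo $n-1$ with $u\equiv1\pmod{(n-1)/e}$.
\end{corol}
\begin{proof}
Let $(A,B)$ link $D$ with itself, with $A$ being $D$-reduced. We claim that $\deg A\equiv1$ modulo $(n-1)/e$. This is clear for trivial $D$. Otherwise $\phi$ fixes each atom of $\cF_D$ and permutes its arguments. Adding the arguments of an atom of least degree, we get $kA\sim_Dkx$ for some $k\geq1$. So $A=x+\lambda(D-x)$ with $\lambda\in\Q$.

If $x$ has multiplicity $l$ in an argument $C$, then $\phi(C)=C+l\lambda(D-x)$ is equal in $\T_D$ to an argument. An atom of largest degree in $\cF_D$ is a summand of $\sigma$ and occurs in no argument, so $l\lambda\in\Z$. Since $\lambda(D-x)$ has integer coefficients, $e\lambda\in\Z$, which proves the claim.

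For the converse we may assume $e>1$. Then $j\geq1$, and $\tau=(D-x)/e$ is a permutation group of degree $(n-1)/e$. Choose $A=x+a\tau$ and $B=x+b\tau$, with $a,b\geq0$, of degrees congruent to $u$ and $u^{-1}$. By Remark \ref{R:presentation} and induction on the degree, $f[A]\sim_Df$ for all $f\in\cF_D$. Hence $D[A]\sim_DA+(e+(j-1)a)\tau\sim_DA$. Likewise $B[A]\sim_Dx+h\tau$ for some $h\geq0$. Comparing degrees gives $e\mid h$, so $B[A]\sim_Dx$. By symmetry, $(A,B)$ links $D$ with itself.
\end{proof}

Two totally disconnected locally compact groups are \emph{locally isomorphic} if they have isomorphic compact open subgroups. The argument below recovers the tree from the compact group, in the spirit of \cite{CDM,LN}.

\begin{corol}\label{C:local}
Let $D$ and $E$ be transitive. Then $N_{n,r}(D)$ and $N_{m,s}(E)$ are locally isomorphic if and only if $N_{n_0,r}(D_0)\cong N_{m_0,s}(E_0)$.
\end{corol}
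\begin{proof}
Since $W_D=W_{D_0}$ and $W_E=W_{E_0}$, the condition is sufficient. Conversely, open subgroups of $W_D^r$ and $W_E^s$ are locally dense. So an isomorphism between two of them is induced by a homeomorphism $\Phi$, which conjugates $(W_D^r)_U$ onto $(W_E^s)_{\Phi U}$ for all small $U$.

Insert levels in both forests so that all the local actions are primes. Every module of a finite transitive group is connected. By the proof of Proposition \ref{P:factor}, applied to finite levels, the clopen modules of the group supported on a cylinder are exactly the cylinders inside it. The image of a small cylinder is a module of the group supported on a small cylinder containing it, so it is a cylinder. The same holds for $\Phi^{-1}$.

Thus $\Phi$ induces isomorphisms of deep subtrees which match the local actions, and the two periodic sequences of primes have a common tail. Hence $D_0=B[A]$ and $E_0=A[B]$ for some $A,B$. As $D_0$ is not a proper power, every small cylinder of the $E_0$-forest corresponds to a union of $\deg A$ cylinders of the $D_0$-forest. So $r\equiv s\deg A\pmod{n_0-1}$, and Corollary \ref{C:transitive} applies.
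\end{proof}

\begin{rema}\label{R:example}
Corollary \ref{C:transitive} fails for intransitive groups, even without fixed points. Let $P=\Sym(2)$, and put
\begin{align*}
f&=P(2x), & g&=P(x+f), & D&=f+g, & A&=x+f,\\
g'&=P(y), & f'&=P(y+g'), & E&=2f'+g', & B&=f'+g'.
\end{align*}
Then $g'[A]=g$, $f'[A]\sim_Df$, $f[B]\sim_Ef'$ and $g[B]\sim_Eg'$. It follows that $(A,B)$ links $D$ and $E$, so
$$N_{14,5}(D)\cong N_{14,1}(E).$$
Here $|D|=16$ and $|E|=128$, and $D$ is not a wreath product of two groups of degree greater than $1$. For general intransitive $D$ we do not know a closed form for the solutions of the finite criterion in Theorem \ref{Th:Main}.
\end{rema}

\end{document}
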